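\documentclass[12pt,a4paper,twoside]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{proposition}[Theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{pkt}[Theorem]{}
\newtheorem{construction}[Theorem]{Construction}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\id}{{\rm id}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
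\newcommand{\U}{{\rm U}}
\newcommand{\Sym}{{\rm Sym}}

\title{Calabi-Yau 3-manifolds with generic Hodge group $\SL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a maximal family of simply connected projective Calabi-Yau 3-manifolds with $h^{1,1}=25$ and $h^{2,1}=1$ over a Zariski open subset of the modular curve $X_0(3)$. Its variation of Hodge structures on the whole third cohomology is the third symmetric power of that of a family of elliptic curves. Thus the generic Hodge group is $\SL_2$. This was the only case in the classification of generic Hodge groups for $h^{2,1}=1$ without a known example. The family has maximally unipotent monodromy, a dense set of $CM$ fibers and a constant normalized Yukawa coupling.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a Calabi-Yau 3-manifold with $h^{2,1}(X)=1$. By Rohde \cite{Ro}, the generic Hodge group of its local universal deformation is of one of three types. The first type is $\Sp_4$, which occurs for the mirror quintic. The second type is $\U(1,1)$ over $\R$, which occurs for the family studied in \cite{GG}. The third type is $\SL_2$ acting by the third symmetric power. The existence of a Calabi-Yau 3-manifold of the third type was left open in \cite{Ro}, and to our knowledge it has remained open. The corresponding variation of Hodge structures ($VHS$) is one of the Hermitian variations classified by Friedman and Laza \cite{FL}. In physics it is called the $t^3$ model.

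Here we show that the third type occurs. We construct simply connected projective Calabi-Yau 3-manifolds $X_a$ and elliptic curves $E_a$ with non-constant $j$-invariant such that
$$h^{1,1}(X_a)=25, \ \ h^{2,1}(X_a)=1 \ \ \mbox{and} \ \ H^3(X_a,\Q)\cong \Sym^3H^1(E_a,\Q),$$
where the last isomorphism is one of variations of Hodge structures.

The symmetric cube was known to occur as a proper summand of $H^3$. For example it occurs over a curve in the threedimensional moduli space of Borcea's manifolds (see \cite{Bo} and \cite{Ro}, Section 4). Moreover Almkvist and van Straten (\cite{Al}, \cite{AS}) found a Hadamard product of two second order operators which is a symmetric cube, and Hadamard products are periods of fiber products of elliptic surfaces (see \cite{SS}). The problem is to get rid of the remaining third cohomology. We divide a fiber product in the sense of Schoen \cite{Sc} by an automorphism of order 3, whose invariant part in $H^3$ is the symmetric cube. The obvious automorphism fixes three elliptic curves, which produce six additional moduli. We compose it with the translation by a section. This preserves the invariant cohomology and removes these fixed curves. Automorphisms of this shape were used by Bouchard and Donagi \cite{BD} to construct free quotients.

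\tableofcontents

\section{Quotients of fiber products}

We call a smooth complex projective 3-fold $X$ a Calabi-Yau 3-manifold, if its canonical bundle is trivial and $h^{1,0}(X)=h^{2,0}(X)=0$. A smooth family is called maximal, if it is a local universal deformation of each of its fibers. The topological Euler number is denoted by $e$. We fix
$$\xi=\exp(\frac{2\pi i}{3}) \ \ \mbox{and} \ \ B=\C\setminus\{1,\,-3,\,\tfrac32,\,\sqrt3,\,-\sqrt3\}.$$
For $a\in B$ let
$$A=a^2-3, \ \ m=3-2a \ \ \mbox{and} \ \ \mu=\frac{A^2}{4m}.$$
One has
\begin{equation}\label{mu}
A^2-4m=(a-1)^3(a+3).
\end{equation}
Thus $\mu\in\C\setminus\{0,1\}$. Our elliptic surfaces are fibered over the projective line with coordinate $w$, and we write
$$u=1-w^3.$$

\begin{construction}\label{hesse}
Let $S\to\bP^1$ be the rational elliptic surface given by the Hesse pencil
$$x_0^3+x_1^3+x_2^3=3w\,x_0x_1x_2.$$
Its singular fibers are four triangles, which lie over $w^3=1$ and $w=\infty$. In the chart $x_0=1$ let
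$$\phi=1+x_1^3+x_2^3-3wx_1x_2 \ \ \mbox{and} \ \ \eta_S={\rm Res}\,\frac{dx_1\wedge dx_2}{\phi}.$$
The 2-form $dw\wedge\eta_S$ has the divisor $-S_\infty$. The automorphism
$$\beta:((x_0:x_1:x_2),w)\mapsto((x_0:x_1:\xi^{-1}x_2),\xi w)$$
has order 3 and satisfies $\beta^*\eta_S=\xi^{-1}\eta_S$. Hence it acts on $H^1(S_0,\C)$ with the eigenvalues $\xi$ and $\xi^2$. It preserves each side of the triangle $S_\infty$. Its fixed locus in $S_\infty$ consists of the line $x_2=0$ and the opposite vertex.
\end{construction}

\begin{construction}\label{T}
Let $T\to\bP^1$ be the relatively minimal elliptic surface given by
\begin{equation}\label{weier}
y^2=x^3+Ax^2+mux.
\end{equation}
The discriminant is $64m^3u^2(\mu-u)$. Thus there are three fibers of type $I_2$ over $w^3=1$ and three fibers of type $I_1$ over $w^3=1-\mu$. Near $w=\infty$ we have the equation
$$y^2=x^3+At^2x^2+mt(t^3-1)x \ \ \mbox{with} \ \ t=1/w.$$
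Hence $T_\infty$ is of type $III$, that is the union of two smooth rational curves which are tangent at one point. One concludes that $e(T)=12$ and that $T$ is rational. For $\eta_T=dx/y$ the 2-form $dw\wedge\eta_T$ has the divisor $-T_\infty$.

Let $q(w)=1+w+w^2$. One has
\begin{equation}\label{line}
\begin{split}
x^3+Ax^2+mux-(ax-u)^2&=x^3-3x^2+3ux-u^2\\
&=(x-q(w))(x-q(\xi w))(x-q(\xi^2w)).
\end{split}
\end{equation}
Thus $T$ has the section
$$Q(w)=(q(w),\,aq(w)-u).$$
The fibers over $w$ and $\xi w$ have the same equation. By using their group law, we define
$$\alpha:(P,w)\mapsto(P+Q(w),\xi w).$$
Since $T$ is relatively minimal, $\alpha$ is an automorphism of $T$. It satisfies $\alpha^*\eta_T=\eta_T$.
\end{construction}

\begin{lemma}\label{alpha}
The automorphism $\alpha$ has order 3 and exactly three fixed points. They lie in $T_\infty$, and one of them is the singular point of $T_\infty$.
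\end{lemma}
\begin{proof}
By $\eqref{line}$, the line $y=ax-u$ meets the cubic $\eqref{weier}$ in $Q(w)$, $Q(\xi w)$ and $Q(\xi^2w)$. Hence the sum of these three points is zero and $\alpha^3=\id$. For $w=0$ one concludes that $Q(0)=(1,a-1)$ is a point of order 3 on the smooth fiber $T_0$. Thus $\alpha$ acts freely on $T_0$, and all fixed points lie in $T_\infty$.

Since $\alpha$ has odd order, it preserves both components of $T_\infty$. The residue of $dw\wedge\eta_T$ along a component is a nonzero rational 1-form, which $\alpha$ multiplies by $\xi$. Therefore no component is fixed pointwise. Each of them contains two fixed points, one of which is their common point.
\end{proof}

\begin{construction}\label{Y}
The fiber product $W=T\times_{\bP^1}S$ is an anticanonical divisor in the rational 4-fold $T\times S$. Hence $h^1(\sO_W)=h^2(\sO_W)=0$, and the dualizing sheaf of $W$ is generated by
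$$\Omega=dw\wedge\eta_T\wedge\eta_S.$$
The automorphism $g=(\alpha,\beta)$ of $W$ has order 3 and preserves $\Omega$.

A point of $W$ is singular, if and only if both of its entries are singular points of their fibers. Thus there are 6 singular points over each root of $w^3=1$ and 3 over $\infty$. Near each of them $W$ is given in $T\times S$ by
$$t_1t_2=s_1s_2.$$
Here $s_1,s_2$ are local coordinates on $S$, and $t_1,t_2$ are local equations of the two smooth components of the fiber of $T$. The blowing up of the Weil divisor $t_1=s_1=0$ is covered by the two charts
$$\{s_1=\lambda t_1, \ t_2=\lambda s_2\} \ \ \mbox{and} \ \ \{t_1=\lambda s_1, \ s_2=\lambda t_2\}$$
in $T\times S\times\C$. Both are smooth, since $dt_1\neq0$ and $dt_2\neq0$. The fiber over the singular point is $\bP^1$.

As in \cite{Sc} we do this globally. For $b=1$ and $b=\infty$ let $C_b$ be the component of $T_b$ which meets the zero section, and let $L_{b,1},L_{b,2}$ be two sides of $S_b$. For $k=1,2$ the Weil divisor
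$$D_k=(C_\infty\times L_{\infty,k})\cup\bigcup_{n=0}^2g^n(C_1\times L_{1,k})$$
is a $g$-invariant disjoint union of four surfaces. Each singular point of $W$ lies on $D_1$ or $D_2$. We blow up $D_1$ and then the strict transform of $D_2$. This changes nothing near smooth points. Thus we obtain a $g$-equivariant projective small resolution
$$Y\to W$$
with 21 exceptional lines. The singularities of $W$ are rational, and $Y$ is a Calabi-Yau 3-manifold with
\begin{equation}\label{eY}
e(Y)=e(W)+21=(3\cdot2\cdot3+3\cdot3)+21=48.
\end{equation}
\end{construction}

\begin{lemma}\label{fix}
The fixed locus $Y^g$ is a disjoint union of points and smooth rational curves with $e(Y^g)=12$.
\end{lemma}
\begin{proof}
By Construction $\ref{hesse}$ and Lemma $\ref{alpha}$, the fixed locus $W^g$ consists of three disjoint lines and three points over $\infty$. Hence $e(W^g)=9$. The locus $Y^g$ is smooth, and each curve in it is the strict transform of one of these lines or an exceptional line. Exactly three singular points of $W$ are fixed. The fixed locus of $g$ on the exceptional line over such a point has the Euler number 2. Thus $e(Y^g)=9+3$.
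\end{proof}

\begin{construction}\label{X}
Since $g$ preserves $\Omega$, a generator of $\langle g\rangle$ acts by $(\xi,\xi,\xi)$ near an isolated fixed point and by $(1,\xi,\xi^2)$ near a fixed curve. Let $Z=Y/\langle g\rangle$ and let $\Sigma\cong Y^g$ be its reduced singular locus. The blowing up
$$X=X_a\to Z$$
along $\Sigma$ is the usual crepant resolution of these two singularities. Its fiber over a point of $\Sigma$ is $\bP^2$ in the first case and a chain of two lines in the second case. The form $\Omega$ yields a nowhere vanishing 3-form on $X$, which we also denote by $\Omega$.
\end{construction}

\begin{proposition}\label{CY}
The manifold $X$ is a simply connected Calabi-Yau 3-manifold with $e(X)=48$.
\end{proposition}
\begin{proof}
By construction, $X$ is projective with trivial canonical bundle. A holomorphic form on $X$ can be pulled back to $Y\setminus Y^g$ and extends to $Y$. Hence $h^{1,0}(X)=h^{2,0}(X)=0$. The fibers over $\Sigma$ have the Euler number 3. Thus $\eqref{eY}$ and Lemma $\ref{fix}$ yield
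$$e(X)=\frac{48-12}{3}+3\cdot12=48.$$

Let $U\subset\bP^1$ be the complement of the seven points with singular fibers. The group $\pi_1(Y_U)$ surjects onto $\pi_1(Y)$. It is generated by the images of $\pi_1(T_U)$ and $\pi_1(S_U)$, where each surface is embedded by using a section of the other one. Since sections avoid the singular points of the fibers, these embeddings extend to $T\to Y$ and $S\to Y$. Both surfaces are simply connected. Hence $Y$ is simply connected.

Therefore the open subset $(Y\setminus Y^g)/\langle g\rangle$ of $X$ has the fundamental group $\Z/(3)$. It is generated by a loop in a small neighborhood of a point of $\Sigma$. The preimage of such a neighborhood in $X$ retracts onto $\bP^2$ or onto a chain of two lines. Thus the loop is trivial in $X$.
\end{proof}

\begin{proposition}\label{family}
The manifolds $X_a$ are the fibers of a smooth projective family $f:\sX\to B$, and $\Omega$ is a relative 3-form on it.
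\end{proposition}
\begin{proof}
For $a\in B$ the seven singular fibers remain distinct and keep their types. Thus the surfaces $T$ form a smooth projective family $\sT\to B$, which is obtained from the Weierstrass model by blowing up four sections of $A_1$ singularities.

The translation by $Q$ is an automorphism of $\sT$ outside of at most finitely many fibers of $\sT\to\bP^1\times B$. Hence it is an isomorphism in codimension one. Each component of such a fiber moves in a family which dominates $B$. Thus the transform of a divisor which is ample over $\bP^1\times B$ has positive degree on all fiber components, and is again ample over $\bP^1\times B$. One concludes that $\alpha$ is an automorphism of $\sT$.

The charts of Construction $\ref{Y}$ are valid with $a$ as an additional parameter. Hence the manifolds $Y$ form a smooth projective family with a fiberwise action of $g$. Near a fixed point this action can be linearized over $B$. Thus the quotient and the blowing up of Construction $\ref{X}$ are locally products with an open subset of $B$.
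\end{proof}

\section{The third cohomology}

In this section we show that $h^{2,1}(X)=1$. All cohomology groups have rational coefficients.

\begin{lemma}\label{XY}
$$H^3(X)\cong H^3(Y)^g$$
\end{lemma}
\begin{proof}
Let $D\subset X$ be the preimage of $\Sigma$. We have the exact sequence
$$H^2(D)\to H^3(Z)\to H^3(X)\oplus H^3(\Sigma)\to H^3(D)$$
of mixed Hodge structures. By Lemma $\ref{fix}$, each connected component of $D$ is $\bP^2$ or a bundle over $\bP^1$ whose fiber is a chain of two lines. Hence $H^3(D)=H^3(\Sigma)=0$. The first map is zero, since $H^2(D)$ has weights $\leq2$ and $H^3(Z)=H^3(Y)^g$ is pure of weight 3.
\end{proof}

Let $\iota:U\to\bP^1$ be the inclusion of the complement of the seven points with singular fibers. Let $\bT$ and $\bS$ be the local systems on $U$ with the stalks $H^1(T_w)$ and $H^1(S_w)$.

\begin{lemma}\label{par}
There is a $g$-equivariant isomorphism
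$$H^3(Y)\cong H^1(\bP^1,\iota_*(\bT\otimes\bS)).$$
\end{lemma}
\begin{proof}
Let $R^k$ be the local system on $U$ with the stalks $H^k(Y_w)$. One has
$$R^1\cong R^3\cong\bT\oplus\bS \ \ \mbox{and} \ \ R^2\cong\Q^2\oplus(\bT\otimes\bS).$$
Both elliptic surfaces have a non-constant $j$-invariant. Thus $\bT$ and $\bS$ have neither invariants nor coinvariants. Since $U$ is an affine curve, the Leray spectral sequences yield
$$H^3_c(Y_U)=H^1_c(U,R^2) \ \ \mbox{and} \ \ H^3(Y_U)=H^1(U,R^2).$$

Let $c\in H^3(Y)$. Since $H^0(U,R^3)=0$, the class $c$ vanishes on the smooth fibers. We claim that it vanishes also on each singular fiber $Y_b$. If $b^3=1-\mu$, then $Y_b$ is the product of a nodal cubic and a smooth cubic. In this case $H^3(Y_b)$ injects into the third cohomology of a nearby smooth fiber, and the claim follows. In the other four cases all components of $Y_b$ are rational surfaces. Hence a resolution $\tilde Y_b$ has $H^3(\tilde Y_b)=0$. The maps $H^3(Y)\to H^3(Y_b)$ and $H^3(Y)\to H^3(\tilde Y_b)$ have the same kernel (see \cite{De}, Proposition $8.2.7$). This proves the claim.

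Thus $H^3_c(Y_U)\to H^3(Y)$ is surjective. By Poincar\'e duality, $H^3(Y)\to H^3(Y_U)$ is injective. Therefore $H^3(Y)$ is the image of $H^1_c(U,R^2)$ in $H^1(U,R^2)$, which is $H^1(\bP^1,\iota_*R^2)$. The constant summand of $R^2$ does not contribute, since $H^1(\bP^1)=0$.
\end{proof}

\begin{pkt}\label{table}
The quotient of the $w$-line by $w\mapsto\xi w$ is the $u$-line. Let
$$\iota':U'=\bP^1\setminus\{0,1,\mu,\infty\}\to\bP^1.$$
By the actions of $\alpha$ and $\beta$, the local systems $\bT$ and $\bS$ descend to rational local systems $\bT'$ and $\bS'$ on $U'$. Taking $g$-invariants in Lemma $\ref{par}$ yields
\begin{equation}\label{inv}
H^3(Y)^g\cong H^1(\bP^1,\iota'_*(\bT'\otimes\bS')).
\end{equation}

A translation acts trivially on the cohomology of an elliptic curve. Hence $\bT'$ is the local system of the equation $\eqref{weier}$ over the $u$-line. There the fibers over $0,1,\mu,\infty$ have the types $I_2,I_0,I_1,III^*$.

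The local monodromy of $\bS'$ at $u=1$ is given by the action of $\beta^{\pm1}$ on $H^1(S_0)$. The cube of its local monodromy at $u=\infty$ is a non-trivial unipotent matrix. Thus this monodromy has a double eigenvalue, which is a rational third root of unity and hence equal to 1.

Let $J$ denote the unipotent Jordan block of size 2. We obtain the following local monodromies. The last row contains the codimension of the local invariants of $\bT'\otimes\bS'$.
$$\begin{array}{c|cccc}
u & 0 & 1 & \mu & \infty\\ \hline
\bT' & J & \id & J & {\rm diag}(i,-i)\\
\bS' & J & {\rm diag}(\xi,\xi^2) & \id & J\\ \hline
\mbox{codimension} & 2 & 4 & 2 & 4
\end{array}$$
\end{pkt}

\begin{Theorem}\label{hodge}
For each $a\in B$ the simply connected Calabi-Yau 3-manifold $X_a$ has the Hodge numbers
$$h^{1,1}(X_a)=25 \ \ \mbox{and} \ \ h^{2,1}(X_a)=1.$$
\end{Theorem}
\begin{proof}
The self-dual local system $\bT'\otimes\bS'$ has rank 4 and no local invariants at $u=1$. Hence $H^0$ and $H^2$ of $\iota'_*(\bT'\otimes\bS')$ vanish. The Euler characteristic of this sheaf is $2\cdot4$ minus the sum of the codimensions in $\ref{table}$. By Lemma $\ref{XY}$ and $\eqref{inv}$, one concludes
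$$b_3(X)=2+4+2+4-8=4.$$
Thus $h^{2,1}(X)=1$. Since $2(h^{1,1}-h^{2,1})=e(X)=48$, one has $h^{1,1}(X)=25$.
\end{proof}

\begin{remark}
Assume that we omit the translation by $Q$ in the definition of $\alpha$. Then $\eqref{inv}$ does not change. But $\beta$ has three fixed points on $S_0$, and $g$ fixes three copies of the elliptic curve $T_0$. The resolution contains two ruled surfaces over each of them and has $h^{2,1}=7$.
\end{remark}

\section{The symmetric cube}

For $a\in B$ let $E_a$ be the elliptic curve
$$y^2=x^3-3c_4x+2c_6 \ \ \mbox{with} \ \ c_4=(a-1)(a+3)^3, \ \ c_6=A(a+3)^4.$$
By $\eqref{mu}$, one has $c_4^3/c_6^2=1-1/\mu$ and
$$j(E_a)=1728(1-\mu)=\frac{(h+27)(h+3)^3}{h}, \ \ \mbox{where} \ \ h=6a-9.$$
The right hand side is the classical formula for the map $X_0(3)\to X(1)$. Thus $B$ is the complement of the points over $j=0,1728,\infty$ in $X_0(3)$. In particular the period map of the curves $E_a$ is locally biholomorphic on $B$. Let $\E$ denote the rational $VHS$ with the stalks $H^1(E_a,\Q)$ and let $\bH=R^3f_*(\Q)$. The aim of this section is our main result:

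\begin{Theorem}\label{main}
There is an isomorphism
$$\bH\cong\Sym^3(\E)$$
of rational variations of Hodge structures over $B$, and the family $f:\sX\to B$ is maximal.
\end{Theorem}

Since we know the rank of $\bH$, it will suffice to compare one period. We write
$$F(b,c;z)=\sum_{n\geq0}\frac{(b)_n(c)_n}{n!^2}z^n$$
for the hypergeometric function ${}_2F_1(b,c;1;z)$. Let $f_n$ and $g_n$ be the Taylor coefficients of $F(\frac14,\frac34;z)$ and of
$$G(z)=\frac{1}{1-z}\,F\Bigl(\frac13,\frac23;\frac{z}{z-1}\Bigr)=(1-z)^{-2/3}\,F\Bigl(\frac13,\frac13;z\Bigr).$$
The last equality is Pfaff's transformation. The symbol $\doteq$ denotes equality up to a nonzero constant factor.

\begin{lemma}\label{period}
Let $a$ vary in a small disc in $B$ close to $\frac32$, and let $z=1/\mu$. There is a locally constant family of 3-cycles $\gamma$ on $X_a$ with
$$\int_\gamma\Omega\doteq A^{-1/2}\sum_{n\geq0}f_ng_nz^n.$$
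\end{lemma}
\begin{proof}
We can assume that $|z|<1/9$. Let $|w|=2$. Then $|u|\geq7$ and $|zu|<1$.

On the circle $|x|=|A|/2$ one has $|x+mu/x|<|A|$. Thus $y=x(A+x+mu/x)^{1/2}$ lifts this circle to a cycle $\delta$ on $T_w$. The binomial series yields
$$\int_\delta\eta_T\doteq A^{-1/2}\sum_{n\geq0}\binom{-1/2}{2n}\binom{2n}{n}\Bigl(\frac{mu}{A^2}\Bigr)^n=A^{-1/2}F\Bigl(\frac14,\frac34;zu\Bigr).$$
For $|x_1|=1$ the polynomial $\phi$ has exactly one root $x_2$ in the unit disc by Rouch\'e's theorem. These roots form a cycle $\delta'$ on $S_w$. By the residue theorem and the geometric series, one has
$$\int_{\delta'}\eta_S\doteq\int_{|x_1|=|x_2|=1}\frac{dx_1\wedge dx_2}{\phi}\doteq\frac1w\sum_{n\geq0}\frac{(3n)!}{n!^3(3w)^{3n}}=\frac1wF\Bigl(\frac13,\frac23;w^{-3}\Bigr).$$
The tori $\delta\times\delta'$ over $|w|=2$ sweep out a 3-cycle in $Y\setminus Y^g$. Let $\gamma$ be its image in $X$. Since
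$$F\Bigl(\frac13,\frac23;w^{-3}\Bigr)\frac{dw}{w}=\frac13\,G(1/u)\frac{du}{u},$$
we obtain
$$\int_\gamma\Omega\doteq A^{-1/2}\oint_{|u-1|=8}F\Bigl(\frac14,\frac34;zu\Bigr)G(1/u)\frac{du}{u}.$$
Termwise integration gives the stated series.
\end{proof}

The next identity is due to Almkvist and van Straten. In \cite{AS} it is the observation that the operator $C*\mu(B)$ is a third symmetric power (see also \cite{Al}). We verify it in our normalization.

\begin{lemma}\label{cube}
$$\sum_{n\geq0}f_ng_nz^n=F\Bigl(\frac1{12},\frac7{12};z\Bigr)^3$$
\end{lemma}
\begin{proof}
Let $\theta=z\frac{d}{dz}$. By the hypergeometric equation of $F(\frac13,\frac13;z)$, the function $G$ is annihilated by
$$\theta^2-z(2\theta^2+2\theta+\tfrac79)+z^2(\theta+1)^2.$$
Thus we have the recursions
$$(n+1)^2g_{n+1}=(2n^2+2n+\tfrac79)g_n-n^2g_{n-1},$$
$$(n+1)^2f_{n+1}=(n+\tfrac14)(n+\tfrac34)f_n.$$
By multiplying them, one concludes that the left hand side is annihilated by
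\begin{equation*}
\begin{split}
L=\theta^4&-z(\theta+\tfrac14)(\theta+\tfrac34)(2\theta^2+2\theta+\tfrac79)\\
&+z^2(\theta+\tfrac14)(\theta+\tfrac34)(\theta+\tfrac54)(\theta+\tfrac74).
\end{split}
\end{equation*}

Now let $s=z/(1-z)$, which satisfies $\theta s=s+s^2$. For $\varphi=F(\frac1{12},\frac7{12};z)$ one has
$$\theta^2\varphi=p\,\theta\varphi+r\varphi \ \ \mbox{with} \ \ p=\tfrac23s \ \ \mbox{and} \ \ r=\tfrac{7}{144}s.$$
We define
$$L_0=1, \ \ L_1=\theta \ \ \mbox{and} \ \ L_{k+1}=(\theta-kp)L_k-k(4-k)rL_{k-1}.$$
By induction, $L_k(\varphi^3)=\frac{3!}{(3-k)!}\varphi^{3-k}(\theta\varphi)^k$ for $k\leq3$ and $L_4(\varphi^3)=0$. The recursion yields
\begin{equation*}
\begin{split}
L_4=\theta^4-4s\theta^3&+(\tfrac{20}{9}s^2-\tfrac{227}{72}s)\theta^2\\
&+(\tfrac{115}{72}s^2-\tfrac{83}{72}s)\theta+\tfrac{203}{768}s^2-\tfrac{7}{48}s.
\end{split}
\end{equation*}
Hence
\begin{equation*}
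\begin{split}
(1-z)^2L_4=\theta^4&-z(2\theta^4+4\theta^3+\tfrac{227}{72}\theta^2+\tfrac{83}{72}\theta+\tfrac7{48})\\
&+z^2(\theta^4+4\theta^3+\tfrac{43}{8}\theta^2+\tfrac{11}{4}\theta+\tfrac{105}{256}),
\end{split}
\end{equation*}
which is $L$. The operator $L$ annihilates only one power series with the constant term 1.
\end{proof}

\begin{pkt}\label{ell}
It is classical that the periods of $dx/y$ on $y^2=x^3-3tx+2$ satisfy the hypergeometric equation with the parameters $(\frac1{12},\frac7{12};\frac23)$ in the variable $t^3$. The period over the cycle which vanishes at $t=1$ is a nonzero multiple of $F(\frac1{12},\frac7{12};1-t^3)$ (compare \cite{St}). By rescaling $x$ with $c_6^{1/3}$, we bring $E_a$ into this form with $t^3=1-z$. Thus $dx/y$ has a period
$$\varpi\doteq c_6^{-1/6}F\Bigl(\frac1{12},\frac7{12};z\Bigr)$$
on $E_a$. Since $c_6=A(a+3)^4$, Lemma $\ref{period}$ and Lemma $\ref{cube}$ yield
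\begin{equation}\label{compare}
\int_\gamma\Omega\doteq(a+3)^2\varpi^3.
\end{equation}
\end{pkt}

\begin{proof}[Proof of Theorem $\ref{main}$]
Let $\omega=(a+3)^2(dx/y)^3$, which generates $F^3$ in $\Sym^3(\E)\otimes\sO_B$. Evaluation on $\Omega$ and on $\omega$ defines morphisms of sheaves
$$\bH_\C^\vee\to\sO_B \ \ \mbox{and} \ \ \Sym^3(\E)_\C^\vee\to\sO_B.$$
Since $j(E_a)$ is not constant, the monodromy group of $\E$ has finite index in $\SL_2(\Z)$. Thus $\Sym^3(\E)_\C$ is irreducible. Hence the second morphism is an isomorphism onto a local system $\sP\subset\sO_B$ of rank 4, which is spanned by the analytic continuations of any of its nonzero germs. By $\eqref{compare}$, the image of the first morphism contains such a germ. Therefore it contains $\sP$. By Theorem $\ref{hodge}$, the rank of $\bH$ is 4. Thus the first morphism is also an isomorphism onto $\sP$. We obtain an isomorphism
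$$\psi:\bH_\C\to\Sym^3(\E)_\C \ \ \mbox{with} \ \ \psi(\Omega)=\omega.$$
By Schur's lemma, the space
$${\rm Hom}(\bH,\Sym^3(\E))\otimes\C={\rm Hom}(\bH_\C,\Sym^3(\E)_\C)$$
of morphisms of local systems has dimension 1. Hence a nonzero multiple of $\psi$ is defined over $\Q$.

Let $\nabla$ denote the derivative by $a$ with respect to the Gauss-Manin connection. Since the period map of the curves $E_a$ is locally biholomorphic, the sections $\omega,\nabla\omega,\ldots,\nabla^k\omega$ form a basis of $F^{3-k}$ at each point of $B$ for $0\leq k\leq3$. Their preimages $\Omega,\nabla\Omega,\ldots,\nabla^k\Omega$ lie in $F^{3-k}(\bH\otimes\sO_B)$ by Griffiths transversality. This bundle has rank $k+1$. Thus $\psi$ identifies the Hodge filtrations.

In particular $\nabla\Omega\notin F^3$ at each point. Hence the Kodaira-Spencer map of $f$ is nowhere zero. Its target has the dimension $h^{2,1}(X_a)=1$. Therefore it is an isomorphism and $f$ is maximal.
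\end{proof}

\section{Consequences for Hodge groups and the Yukawa coupling}

The Hodge group of a rational Hodge structure $V$ is the smallest $\Q$-algebraic subgroup of ${\rm GL}(V)$ whose real points contain the circle which defines the Hodge decomposition. A Calabi-Yau 3-manifold has complex multiplication ($CM$), if the Hodge group of its third cohomology is a torus. For one modulus the possible generic Hodge groups are known:

\begin{Theorem}[Rohde]\label{class}
Let $H$ be the generic Hodge group of the local universal deformation of a Calabi-Yau 3-manifold with $h^{2,1}=1$. Then $H=\Sp_4$, or $H_\R\cong\U(1,1)$, or the Lie algebra of $H_\R$ is $\mathfrak{sl}_2(\R)$ in its irreducible representation of dimension 4.
\end{Theorem}
\begin{proof}
(see \cite{Ro}, the theorem of the introduction)
\end{proof}

\begin{corollary}\label{hg}
The generic Hodge group of the local universal deformation of $X_a$ is $\SL_{2,\Q}$ acting by the third symmetric power. Thus all three cases of Theorem $\ref{class}$ occur. Moreover $X_a$ has $CM$, if and only if $E_a$ has $CM$. In particular the $CM$ fibers of $f$ are dense in $B$.
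\end{corollary}
\begin{proof}
By Theorem $\ref{main}$, the Hodge group of $H^3(X_a,\Q)$ is the image of the Hodge group of $E_a$ under the faithful representation $\Sym^3$ of $\SL_2$. The Hodge group of $E_a$ is a torus, if $E_a$ has $CM$, and it is $\SL_2$ otherwise. Since $j(E_a)$ is not constant, the first case holds true on a countable dense subset of $B$. Examples for the other two cases of Theorem $\ref{class}$ have been recalled in the introduction.
\end{proof}

\begin{remark}
The Hodge numbers $(25,1)$ occur also for a Calabi-Yau 3-manifold constructed by Burek \cite{Bu}. There $H^3$ is the tensor product of the first cohomology of an elliptic curve and the transcendental cohomology of a fixed $K3$ surface, and the elliptic curve is the modulus. This is a different $VHS$.
\end{remark}

\begin{corollary}
The family $f$ has maximally unipotent monodromy at $a=\frac32$ and at $a=\infty$. At both points the normalized Yukawa coupling is constant. Hence all instanton numbers of $f$ vanish.
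\end{corollary}
\begin{proof}
One has $c_4^3-c_6^2=-4m(a+3)^8$, and $c_4$ is a polynomial of degree 4 which does not vanish at $\frac32$. Thus the curves $E_a$ degenerate to fibers of type $I_1$ and $I_3$ at these two points. By Theorem $\ref{main}$, the local monodromy of $\bH$ is $\Sym^3(J)$, which is a unipotent Jordan block of size 4.

Near such a point we choose a flat integral basis $e_1,e_2$ of $\E$, where $e_2$ is invariant under the local monodromy. Let $H^{1,0}(E_a)$ be spanned by $e_1+\tau e_2$. Up to constant factors and an affine change of $\tau$, the canonical coordinate is $\tau$ and the normalized 3-form is
$$\Omega_0=(e_1+\tau e_2)^3.$$
Since $\bH_\C$ is irreducible, the cup product $\langle\cdot,\cdot\rangle$ is a constant multiple of the form induced by the cup product on $\E$. Therefore the Yukawa coupling
$$\langle\Omega_0,\partial_\tau^3\Omega_0\rangle=6\langle(e_1+\tau e_2)^3,e_2^3\rangle=6\langle e_1^3,e_2^3\rangle$$
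is a nonzero constant.
\end{proof}

\end{document}
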